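\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{statement}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\UU}{U_{\geq 0}}
\newcommand{\RC}{\overline{RC}}
\newcommand{\LW}{\overline{LW}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A short proof of the canonical form]
{Totally nonnegative loops: a short proof of the canonical form}
\author{Claude}
\date{Autonomous unpublished manuscript}

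\begin{abstract}
Lam and Pylyavskyy showed that a totally nonnegative unitriangular
element of the formal loop group factors uniquely into a product of
curls, a doubly entire matrix, and a product of whirls.  They split the
middle factor further into a regular matrix and two limits of products
of Chevalley generators.  We give short, self-contained proofs of both
theorems.

Uniqueness rests on one observation: removing the largest curl preserves
the relation of differing by a curl.  This replaces the tableau
estimates and the reordering of infinite products in the original proof.
We also show that the doubly entire factor need not be the exponential
of an entire matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We call a real matrix \emph{totally nonnegative}, or TNN, when it has no
negative minor.

\subsection{Totally nonnegative loops}
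Fix $n\geq 1$.  Let $U$ be the group of real upper triangular matrices
$X=(x_{i,j})_{i,j\in\Z}$ with $x_{i,i}=1$ and $x_{i+n,j+n}=x_{i,j}$.
Write $I$ for its identity and $\UU$ for the set of its TNN elements.
The \emph{folding} of $X$ is the $n\times n$ matrix of power series
\[
\overline X(t)=\Big(\sum_{k\geq 0}x_{i,j+kn}\,t^k\Big)_{i,j=1}^n .
\]
Folding embeds $U$ as a subgroup of the formal loop group
$GL_n(\R((t)))$.  The matrix $X$ is \emph{finitely supported} if the
entries of $\overline X(t)$ are polynomials, and \emph{entire} if they
are entire functions.  It is \emph{doubly entire} if $X$ and $X^{-1}$
are entire.

\subsection{Totally positive functions}
For $n=1$, Aissen, Schoenberg and Whitney \cite{ASW} removed the poles
and zeros of an element of $\UU$ one at a time, and arrived at
\[
\overline X(t)=e^{g(t)}\,
\frac{\prod_k(1+\alpha_kt)}{\prod_k(1-\beta_kt)},
\]
with $g$ entire and with $\alpha_k,\beta_k\geq0$ summable.  The deeper
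fact that $g$ is linear is due to Edrei \cite{E} and Thoma \cite{Th},
and plays no part here.  For $n>1$, factorizations of block Toeplitz TNN
matrices were studied by Dahmen, Micchelli and Smith \cite{DMS}, and
then by Lam and Pylyavskyy \cite{LP1,LP2}, whose terminology we adopt.
See \cite{L} for a survey, and \cite{D} for the related case of matrices
of Hurwitz type.

\subsection{Whirls and curls}
Let $\ba=(a_1,\ldots,a_n)$ be a real tuple, indexed modulo $n$, and put
$|\ba|=a_1a_2\cdots a_n$.  The \emph{whirl} $M(\ba)\in U$ is the
bidiagonal matrix with $a_i$ in position $(i,i+1)$.  The \emph{curl}
$N(\ba)=M(-\ba)^{-1}$ has $a_ia_{i+1}\cdots a_{j-1}$ in position $(i,j)$
for $i<j$.

Call $\ba$ \emph{positive} if every $a_i>0$, and \emph{admissible} if it
is either positive or the zero tuple.  Let $\RC$ and $\LW$ be the sets
of entrywise convergent products
\[
N(\ba^{(1)})N(\ba^{(2)})\cdots
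\qquad\text{and}\qquad
\cdots M(\ba^{(2)})M(\ba^{(1)})
\]
respectively, in which every $\ba^{(k)}$ is admissible.  Zero tuples
account for the finite and empty products.

For $n\geq2$, the \emph{Chevalley generator} $e_i(a)$ is the whirl with
$i$-th parameter $a\geq0$ and all other parameters zero.  For $n=1$
there are no Chevalley generators.  Let $\LL_r$ be the smallest
semigroup which contains $I$ and the Chevalley generators and is closed
under convergent products $A_1A_2\cdots$.  Define $\LL_l$ in the same
way, using products $\cdots A_2A_1$.

\subsection{Canonical form}
We prove the two main theorems of \cite{LP1}.  They are Theorems 8.3 and
8.8 in the arXiv version, whose numbering we use throughout.

\begin{statement}[Canonical Form I]
For each $X\in\UU$ there is exactly one triple $(Z,Y,W)$ such that
$X=ZYW$, $Z\in\RC$, $W\in\LW$, and $Y\in\UU$ is doubly entire.
\end{statement}

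This is Theorem \ref{thm:I} below.  The individual curls and whirls are
unique as well, once they are sorted by $|\ba|$ (Corollary
\ref{cor:sorted}).

A matrix $V=(v_{i,j})\in\UU$ is \emph{regular} if $V=I$, or if $V$ is
doubly entire, is not finitely supported, and satisfies
\begin{equation}\label{eq:regular}
\lim_{j\to\infty}\frac{v_{i,j}}{v_{i+1,j}}=0
\quad\text{and}\quad
\lim_{j\to-\infty}\frac{v_{j,i+1}}{v_{j,i}}=0
\qquad\text{for all $i$.}
\end{equation}

\begin{statement}[Canonical Form II]
Each doubly entire $Y\in\UU$ equals $AVB$ for some $A\in\LL_r$, some
$B\in\LL_l$ and some regular $V$.
\end{statement}

This is Theorem \ref{thm:II}.  Uniqueness questions for these factors
are the subject of the sequel \cite{LP2}, and we do not treat them.

The introduction of \cite{LP1} restates both theorems with $Y$ replaced
by the exponential of an entire matrix.  Such exponentials are doubly
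entire, so the second restatement follows from the theorem above.  The
first restatement is equivalent to Canonical Form I for $n=1$, but it is
false for $n=2$.  We give a counterexample in subsection \ref{ssec:exp}.

\subsection{Comparison with the original proof}
The existence of $Z$ comes from repeatedly removing the largest curl
that divides $X$ on the left.  This is the method of \cite{ASW}, as
adapted in \cite{LP1}.  The preliminary facts in Sections
\ref{sec:semigroup} and \ref{sec:ASW} are essentially those of
\cite{LP1}, as is the passage from curls to whirls by an involution.  We
reprove all that we use.

The hard part of Canonical Form I is uniqueness, because curls do not
commute.  The only earlier proof that we know is the one in \cite{LP1}.
It solves the commutation relation of two arbitrary curls by explicit
birational formulas (Lemma 6.1 and Theorem 6.2 there).  It writes the
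entries of infinite products as loop symmetric functions and estimates
them using tableaux (Lemmata 7.3, 7.5 and 7.7--7.9).  Finally, it
compares two infinite products by reordering their factors (Proposition
8.2).

We omit all three steps and study instead the map $T$ that removes the
largest curl.  This map commutes with right multiplication by entire TNN
matrices (Lemma \ref{lem:entire}).  Moreover, if $X$ and $X'$ differ by
one curl, then so do $TX$ and $TX'$ (Lemma \ref{lem:exchange}).  It
follows that $T^k(ZY)\to Y$ whenever $Z\in\RC$ and $Y\in\UU$ is entire,
and this gives uniqueness.

For Canonical Form II, we replace the transfinite induction of
\cite{LP1} by an exhaustion argument, borrowed from the usual proof of
the Hahn decomposition in measure theory.  We also treat finitely
supported matrices together with the others, so that the structure
theorems \cite[Theorems 2.6 and 5.5]{LP1} are not needed.

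\section{The semigroup $U_{\geq 0}$}\label{sec:semigroup}

\subsection{Minors}
Write $\Delta_{K,J}$ for the minor with row set $K$ and column set $J$.
We quote three classical facts about finite square matrices.
\begin{itemize}
\item \emph{The Cauchy--Binet formula:}
$\Delta_{K,J}(AB)=\sum_L\Delta_{K,L}(A)\Delta_{L,J}(B)$.
\item \emph{Jacobi's formula:} if $\det A=1$, then
$\Delta_{K,J}(A^{-1})=(-1)^{\Sigma K+\Sigma J}\Delta_{\bar J,\bar K}(A)$,
where bars denote complements.
\item \emph{Cryer's criterion} (\cite{C}; see \cite[Theorem 2.1]{A}):
an invertible matrix is TNN if all its minors with consecutive rows are
nonnegative.
\end{itemize}

Limits and inequalities are always entrywise.  Restriction to a diagonal
block $[p,q]\times[p,q]$ is a homomorphism on $U$, so multiplication and
inversion are continuous.  Every minor lies in such a block.  By
Cauchy--Binet, $\UU$ is therefore a closed subsemigroup of $U$.  If
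$X=PQ$ with $P,Q\in\UU$, we call $P$ a \emph{left divisor} of $X$.  In
that case $P\leq X$ and $Q\leq X$, because $P,Q\geq I$.

Let $X\in\UU$.  The minor with rows $i,k$ and columns $k,j$ gives
\begin{equation}\label{eq:sub}
x_{i,j}\leq x_{i,k}\,x_{k,j}\qquad(i\leq k\leq j).
\end{equation}
So if $x_{i,j}=0$ with $i<j$, then $x_{i',j'}=0$ for all $i'\leq i$ and
$j'\geq j$.  By periodicity, either $X$ is finitely supported, or
$x_{i,j}>0$ for all $i\leq j$.

\subsection{An involution}
Let $X^{-c}$ be the matrix obtained from $X^{-1}$ by multiplying the
entry in position $(i,j)$ by $(-1)^{j-i}$.  The map $X\mapsto X^{-c}$ is
a continuous involution of $U$ which reverses products and exchanges
$M(\ba)$ with $N(\ba)$.  Hence it exchanges $\LW$ with $\RC$.  A matrix
$X$ is doubly entire exactly when $X$ and $X^{-c}$ are entire.

By Jacobi's formula, applied to a diagonal block, each minor of $X^{-c}$
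is a minor of $X$.  So the involution preserves $\UU$.  For $\ba\geq0$
the matrix $M(\ba)$ is TNN, each of its minors being zero or a product
of entries.  Hence $N(\ba)$ is TNN too, and $\RC$, $\LW$, $\LL_r$,
$\LL_l$ all lie in $\UU$.

\subsection{Two measures of size}
For $X\in\UU$, let $\sigma(X)=\sum_{i=1}^nx_{i,i+1}$.  This is a
continuous function, and by \eqref{eq:sub} it vanishes only at $X=I$.

Let $\rho(X)$ be the reciprocal of the least radius of convergence of an
entry of $\overline X(t)$.  Thus $X$ is entire exactly when $\rho(X)=0$.
Clearly $\rho(N(\ba))=|\ba|$, and $X\leq X'$ implies
$\rho(X)\leq\rho(X')$.  For $P,Q\in\UU$ we have
\begin{equation}\label{eq:size}
\sigma(PQ)=\sigma(P)+\sigma(Q),\qquad
\rho(PQ)=\max(\rho(P),\rho(Q)).
\end{equation}
In the second formula, ``$\leq$'' holds because folding is
multiplicative, and ``$\geq$'' holds because $P,Q\leq PQ$.  The first
formula shows that the parameters in a convergent product of TNN whirls
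or curls have a finite sum, namely the value of $\sigma$ on the product.

\begin{lemma}\label{lem:whirl}
Every $W\in\LW$ is entire.
\end{lemma}
\begin{proof}
Let $S$ have $1$ in the positions $(i,i+1)$ and $0$ elsewhere.  Each TNN
whirl $M$ satisfies $M\leq I+\sigma(M)S\leq\exp(\sigma(M)S)$.
Multiplying these bounds gives $W\leq\exp(\sigma(W)S)$, that is,
$w_{i,i+d}\leq\sigma(W)^d/d!$.
\end{proof}

\begin{lemma}\label{lem:telescope}
Suppose $X_{k-1}=P_kX_k$ for $k\geq1$, with all these matrices in $\UU$.
Then $X_k$ decreases to a limit $X_\infty\in\UU$, the sum
$\sum_k\sigma(P_k)$ is finite, and $P_{k+1}P_{k+2}\cdots$ converges to
$X_kX_\infty^{-1}$ for each $k\geq0$.
\end{lemma}
\begin{proof}
We have $X_0\geq X_1\geq\cdots\geq I$ and
$\sum_{k\leq l}\sigma(P_k)\leq\sigma(X_0)$.  Now let $l\to\infty$ in
$P_{k+1}\cdots P_l=X_kX_l^{-1}$.
\end{proof}

\section{The largest curl}\label{sec:ASW}

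This section follows \cite[Lemmata 5.2--5.4]{LP1}, except that finitely
supported matrices are allowed.

\subsection{The $\epsilon$-sequence}
For $X\in\UU$ define $\ep(X)=(\ep_1,\ldots,\ep_n)$ by
\[
\ep_i=\inf\Big\{\frac{x_{i,j}}{x_{i+1,j}}\ :\ x_{i+1,j}>0\Big\}.
\]
This depends only on $i$ modulo $n$, and $0\leq\ep_i\leq x_{i,i+1}$.
The $2\times2$ minors in rows $i,i+1$ show that the ratios weakly
decrease in $j$.  Hence
\begin{equation}\label{eq:infinite}
\ep_i=\lim_{j\to\infty}\frac{x_{i,j}}{x_{i+1,j}}
\qquad\text{if $X$ is not finitely supported.}
\end{equation}
If $X$ is finitely supported, let $m_i$ be the column of the last
non-zero entry in row $i$.  Then \eqref{eq:sub} and the same
monotonicity give
\begin{equation}\label{eq:finite}
m_i\leq m_{i+1},\qquad \ep_i=\frac{x_{i,m_{i+1}}}{x_{i+1,m_{i+1}}}.
\end{equation}

\begin{lemma}\label{lem:rho}
For $X\in\UU$ we have $\rho(X)=|\ep(X)|$.
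\end{lemma}
\begin{proof}
If $X$ is not finitely supported, apply the ratio test, using
\[
\frac{x_{i,j+n}}{x_{i,j}}=\frac{x_{i-n,j}}{x_{i,j}}
=\prod_{k=i-n}^{i-1}\frac{x_{k,j}}{x_{k+1,j}}\longrightarrow|\ep(X)|
\qquad(j\to\infty).
\]
If $X$ is finitely supported, then the inequalities
$x_{i,j}\geq\ep_ix_{i+1,j}\geq\cdots\geq\ep_i\cdots\ep_{j-1}$ force some
$\ep_k$ to vanish, and both sides are zero.
\end{proof}

\subsection{Curls as left divisors}

\begin{lemma}\label{lem:ASW}
For $X\in\UU$, the curl $N(\ep(X))$ is a left divisor of $X$.
\end{lemma}
\begin{proof}
Put $X'=M(-\ep(X))X$.  By Cryer's criterion, applied to the diagonal
blocks, it suffices to show that $\Delta_{[p,q-1],J}(X')\geq0$ for every
set $J$ of $q-p$ columns.  Define a column vector $u=(u_p,\ldots,u_q)$
by $u_q=1$ and $u_i=\ep_iu_{i+1}$, and append it on the right of the
submatrix $X_{[p,q],J}$.  Then
\begin{equation}\label{eq:border}
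\Delta_{[p,q-1],J}(X')=\det\big(X_{[p,q],J}\,\big|\,u\big).
\end{equation}
To see this, subtract $\ep_i$ times row $i+1$ from row $i$, for
$i=p,\ldots,q-1$ in turn.  The last column becomes $(0,\ldots,0,1)$.

If $X$ is not finitely supported, then
$u_i=\lim_{m\to\infty}x_{i,m}/x_{q,m}$ by \eqref{eq:infinite}.  So
\eqref{eq:border} is the limit of the nonnegative numbers
$\Delta_{[p,q],J\cup\{m\}}(X)/x_{q,m}$.

If $X$ is finitely supported, let $m=m_q$.  For $p\leq i<q$ we have
$x_{i,m}=\ep_ix_{i+1,m}$: this is \eqref{eq:finite} when $m_{i+1}=m$,
and both sides vanish when $m_{i+1}<m$.  Thus $u_i=x_{i,m}/x_{q,m}$.  If
$\max J<m$, then \eqref{eq:border} equals
$\Delta_{[p,q],J\cup\{m\}}(X)/x_{q,m}\geq0$.  Otherwise the determinant
has a zero column or two proportional columns.
\end{proof}

\begin{lemma}\label{lem:max}
Let $N(\ba)$ be a left divisor of $X\in\UU$.  Then $\ba\leq\ep(X)$.  If
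in addition $|\ba|=\rho(X)>0$, then $\ba=\ep(X)$.
\end{lemma}
\begin{proof}
The entries $x_{i,j}-a_ix_{i+1,j}$ of $M(-\ba)X$ are nonnegative, so
$a_i\leq\ep_i$.  Under the additional hypothesis, the two tuples have
the same positive product by Lemma \ref{lem:rho}, so they are equal.
\end{proof}

\section{Canonical form}\label{sec:canon}

\subsection{Removing the largest curl}
Using Lemma \ref{lem:ASW}, define $T:\UU\to\UU$ by
\[
TX=\begin{cases}
X&\text{if $X$ is entire,}\\
M(-\ep(X))\,X&\text{otherwise.}
\end{cases}
\]
For $X,X'\in\UU$, write $X\rhd X'$ if $X=N(\ba)X'$ for an admissible
$\ba$.  By Lemma \ref{lem:rho} we always have $X\rhd TX$, and the tuple
involved satisfies $|\ba|=\rho(X)$.  By Lemma \ref{lem:telescope} we may
define
\[
E(X)=\lim_{k\to\infty}T^kX\in\UU .
\]

\begin{lemma}\label{lem:exist}
For $X\in\UU$, the matrix $E(X)$ is entire, and $X=Z\,E(X)$ with
$Z\in\RC$.
\end{lemma}
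\begin{proof}
Write $T^{k-1}X=N(\ba^{(k)})\,T^kX$.  By Lemma \ref{lem:telescope}, the
product $Z=N(\ba^{(1)})N(\ba^{(2)})\cdots$ converges, $X=Z\,E(X)$, and
$\ba^{(k)}\to0$.  Hence
$\rho(E(X))\leq\rho(T^{k-1}X)=|\ba^{(k)}|\to0$.
\end{proof}

\begin{lemma}\label{lem:entire}
If $P,Y\in\UU$ and $Y$ is entire, then $T(PY)=(TP)Y$.
\end{lemma}
\begin{proof}
By \eqref{eq:size} we have $\rho(PY)=\rho(P)=|\ep(P)|$.  If this number
is zero, then $T$ fixes both $P$ and $PY$.  Otherwise Lemma
\ref{lem:max}, applied to the left divisor $N(\ep(P))$ of $PY$, gives
$\ep(PY)=\ep(P)$.
\end{proof}

\subsection{Exchanging two curls}
The next lemma is the key step.

\begin{lemma}\label{lem:exchange}
If $X\rhd X'$, then $TX\leq X'$ and $TX\rhd TX'$.
\end{lemma}
\begin{proof}
Write $X'=M(-\ba)X$.  Both claims are clear if $\ba=0$, so let $\ba$ be
positive.  By Lemma \ref{lem:max}, the tuple $\ep=\ep(X)$ satisfies
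$\ep\geq\ba$.  So $X$ is not entire, and $TX=M(-\ep)X\leq X'$.

If $X'$ is entire, then $\rho(X)=|\ba|$ by \eqref{eq:size}.  Hence
$\ep=\ba$ by Lemma \ref{lem:max}, and $TX=X'=TX'$.

Suppose that $X'$ is not entire, so that $\ep'=\ep(X')$ is positive.
For $j\geq i+2$, computing $x'_{i,j}/x_{i+2,j}$ in two ways gives
\[
\frac{x'_{i,j}}{x'_{i+1,j}}
\Big(\frac{x_{i+1,j}}{x_{i+2,j}}-a_{i+1}\Big)
=\Big(\frac{x_{i,j}}{x_{i+1,j}}-a_i\Big)\frac{x_{i+1,j}}{x_{i+2,j}} .
\]
As $j\to\infty$ this becomes
$\ep'_i(\ep_{i+1}-a_{i+1})=(\ep_i-a_i)\ep_{i+1}$.  Setting
$b_i=\ep'_i+a_i-\ep_i$, we therefore have
\begin{equation}\label{eq:qd}
b_i+\ep_i=\ep'_i+a_i,\qquad b_i\,\ep_{i+1}=\ep'_i\,a_{i+1}.
\end{equation}
The second equation shows that $\bb$ is positive.  Together, the two
equations say that $M(-\bb)M(-\ep)=M(-\ep')M(-\ba)$.  Multiplying on the
right by $X$ gives $M(-\bb)\,TX=TX'$, so $TX\rhd TX'$.
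\end{proof}

\begin{example}
Let $n=2$, $X'=N(1,2)$ and $X=N(1,1)X'$.  Then $\ep'=(1,2)$, and
$\ep=(\frac43,\frac32)$ as computed in \cite[Section 5]{LP1}.  The proof
gives $\bb=(1,2)+(1,1)-(\frac43,\frac32)=(\frac23,\frac32)$.  Since
$TX'=I$, we recover the identity
$N(1,1)N(1,2)=N(\frac43,\frac32)N(\frac23,\frac32)$ found there.
\end{example}

\begin{remark}
The equations \eqref{eq:qd} are those of the whirl commutation relation
\cite[Section 6]{LP1}, also known as the birational $R$-matrix (see
\cite{L}).  We never have to solve them, because the $\ep$-sequence of
$X$ supplies the one solution that is needed.
\end{remark}

\subsection{The curl and whirl factors}

\begin{proposition}\label{prop:unique}
If $Z\in\RC$ and $Y\in\UU$ is entire, then $E(ZY)=Y$.
\end{proposition}
\begin{proof}
We first show by induction on $k$ that
\begin{equation}\label{eq:greedy}
X_0\rhd X_1\rhd\cdots\rhd X_k\quad\text{implies}\quad T^kX_0\leq X_k .
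\end{equation}
This is trivial for $k=0$.  For $k\geq1$, Lemma \ref{lem:exchange} gives
$TX_0\rhd\cdots\rhd TX_{k-1}$ and $TX_{k-1}\leq X_k$.  By the induction
hypothesis, $T^{k-1}(TX_0)\leq TX_{k-1}\leq X_k$.

Now write $Z=N(\ba^{(1)})N(\ba^{(2)})\cdots$ with admissible tuples, and
let $Z_k\in\UU$ be the same product with its first $k$ factors omitted.
Then $Z=Z_0\rhd Z_1\rhd\cdots$, and
\[
Z_k=\big(N(\ba^{(1)})\cdots N(\ba^{(k)})\big)^{-1}Z\longrightarrow I.
\]
By \eqref{eq:greedy} we have $I\leq T^kZ\leq Z_k$, so $T^kZ\to I$.  By
Lemma \ref{lem:entire}, $T^k(ZY)=(T^kZ)Y\to Y$.
\end{proof}

\begin{theorem}\label{thm:I}
For each $X\in\UU$ there is exactly one triple $(Z,Y,W)$ such that
$X=ZYW$, $Z\in\RC$, $W\in\LW$, and $Y\in\UU$ is doubly entire.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:exist} to $X$ and then to $E(X)^{-c}$.  This gives
$X=Z\,E(X)$ and $E(X)^{-c}=Z'Y'$, with $Z,Z'\in\RC$ and $Y'\in\UU$
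entire.  Put $Y=(Y')^{-c}\in\UU$ and $W=(Z')^{-c}\in\LW$.  Then
$E(X)=YW$, so $X=ZYW$.  Both $Y\leq E(X)$ and $Y^{-c}=Y'$ are entire, so
$Y$ is doubly entire.

Conversely, let $X=ZYW$ be any factorization as in the statement.  By
Lemma \ref{lem:whirl}, $YW$ is entire.  Proposition \ref{prop:unique},
applied to $X=Z(YW)$ and to $(YW)^{-c}=W^{-c}Y^{-c}$, gives
\[
YW=E(X),\qquad Y^{-c}=E\big(E(X)^{-c}\big).
\]
Thus $X$ determines $Y$, and hence also $W$ and $Z$.
\end{proof}

\begin{corollary}\label{cor:sorted}
Each $Z\in\RC$ has exactly one expression
$N(\ba^{(1)})N(\ba^{(2)})\cdots$ with admissible tuples satisfying
$|\ba^{(1)}|\geq|\ba^{(2)}|\geq\cdots$.  The same holds for expressions
$\cdots M(\ba^{(2)})M(\ba^{(1)})$ of each $W\in\LW$.
\end{corollary}
\begin{proof}
Since $E(Z)=I$, the proof of Lemma \ref{lem:exist} expresses $Z$ as a
product with $|\ba^{(k)}|=\rho(T^{k-1}Z)$, and these numbers weakly
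decrease.  Conversely, take any sorted expression, with tails $Z_k$ as
above.  By \eqref{eq:size}, $\rho(Z)=\max(|\ba^{(1)}|,\rho(Z_k))$ for
$k\geq1$.  But $\rho(Z_k)=|\ep(Z_k)|\leq\sigma(Z_k)^n\to0$, so
$\rho(Z)=|\ba^{(1)}|$.  Hence $\ba^{(1)}=0$ if $Z$ is entire, and
otherwise $\ba^{(1)}=\ep(Z)$ by Lemma \ref{lem:max}.  Now repeat with
$Z_1,Z_2,\ldots$.  For whirls, apply the result to $W^{-c}$.
\end{proof}

\section{Doubly entire matrices}\label{sec:doubly}

\subsection{Exhausting the Chevalley generators}
Call $X\in\UU$ \emph{reduced} if $I$ is its only left divisor in
$\LL_r$.

\begin{lemma}\label{lem:exhaust}
Each $X\in\UU$ equals $AX'$ for some $A\in\LL_r$ and some reduced
$X'\in\UU$.
\end{lemma}
\begin{proof}
Put $X_0=X$.  Given $X_k$, let $s_k\leq\sigma(X_k)$ be the supremum of
$\sigma$ over the left divisors of $X_k$ in $\LL_r$.  Choose such a
divisor $A_{k+1}$ with $\sigma(A_{k+1})\geq s_k/2$, and write
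$X_k=A_{k+1}X_{k+1}$.  By Lemma \ref{lem:telescope} we have $s_k\to0$
and $X_k=R_kX_\infty$, where $R_k=A_{k+1}A_{k+2}\cdots\in\LL_r$.

If $C\in\LL_r$ is a left divisor of $X_\infty$, then $R_kC\in\LL_r$ is a
left divisor of $X_k$.  Hence $\sigma(C)\leq\sigma(R_kC)\leq s_k$ for
all $k$, and so $C=I$.  Take $A=R_0$ and $X'=X_\infty$.
\end{proof}

\begin{lemma}\label{lem:reduced}
Let $V\in\UU$ be doubly entire and reduced.  Then $\ep(V)=0$.  If $V$ is
finitely supported, then $V=I$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rho}, some coordinate $\ep_k$ of $\ep=\ep(V)$
vanishes.  Therefore
\[
N(\ep)=e_{k+1}(\ep_{k+1})\,e_{k+2}(\ep_{k+2})\cdots
e_{k+n-1}(\ep_{k+n-1})\in\LL_r .
\]
This curl is a left divisor of $V$ by Lemma \ref{lem:ASW}, so $\ep=0$.

Suppose that $V$ is finitely supported.  By \eqref{eq:finite} we have
$m_i<m_{i+1}$ for all $i$.  Since $m_{i+n}=m_i+n$, it follows that
$m_i=i+d$ for a constant $d\geq0$.  As $V^{-1}$ is entire, the
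polynomial $\det\overline V(t)$ has no zeros and is constant.  By
Cramer's rule, $V^{-1}$ is finitely supported.  Choose a non-zero entry
$(V^{-1})_{l,l+d'}$ with $d'\geq0$ maximal.  The entry of $VV^{-1}=I$ in
position $(l-d,l+d')$ is $v_{l-d,l}\,(V^{-1})_{l,l+d'}\neq0$.  Hence
$d+d'=0$, and $V=I$.
\end{proof}

\begin{theorem}\label{thm:II}
Each doubly entire $Y\in\UU$ equals $AVB$ for some $A\in\LL_r$, some
$B\in\LL_l$ and some regular $V$.
\end{theorem}
\begin{proof}
Let $X^\tau=(x_{-j,-i})_{i,j\in\Z}$ be the reflection of $X$ in the
antidiagonal.  This continuous involution of $U$ reverses products, and
it preserves total nonnegativity, entireness and finite support.  It
sends $e_i(a)$ to $e_{-i-1}(a)$, so it exchanges $\LL_r$ and $\LL_l$.

Apply Lemma \ref{lem:exhaust} to write $Y=AY'$ with $A\in\LL_r$ and $Y'$
reduced.  Apply it again to $(Y')^\tau$ to write $Y'=VB$ with
$B\in\LL_l$ and $V^\tau$ reduced.  Every left divisor of $V$ is a left
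divisor of $Y'$, so $V$ is reduced as well.  Since $V\leq Y$ and
$V^{-c}\leq Y^{-c}$, the matrices $V$ and $V^\tau$ are doubly entire.

By Lemma \ref{lem:reduced}, either $V=I$, or $V$ is not finitely
supported and $\ep(V)=\ep(V^\tau)=0$.  In the second case, the two
limits in \eqref{eq:regular} are $\ep_i(V)$ and $\ep_{-i-1}(V^\tau)$ by
\eqref{eq:infinite}.  So $V$ is regular.
\end{proof}

\subsection{A doubly entire matrix which is not an exponential}
\label{ssec:exp}
According to \cite[Lemma 8.4]{LP1}, each doubly entire matrix has an
entire logarithm.  The argument given there uses the rule
$(e^H)'=H'e^H$, which can fail when $H$ and $H'$ do not commute.
Invertible holomorphic matrices without holomorphic logarithms are known
(see \cite{KS} and the references there).  The following example shows
that total nonnegativity does not rule them out.

\begin{example}
Let $n=2$ and $X=e_1(1)e_2(1)\in\UU$, so that
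\[
\overline X(t)=\begin{pmatrix}1+t&1\\ t&1\end{pmatrix}.
\]
The determinant is $1$, so $X$ is doubly entire.  Suppose that
$\overline X(t)=\exp H(t)$ with $H$ entire.  The trace of $H(t)$ is
continuous and lies in $2\pi\mathrm{i}\Z$, so it is a constant
$2\pi\mathrm{i}k$.  Wherever $\overline X(t)$ is not diagonalizable, the
two eigenvalues of $H(t)$ must coincide.  They then equal
$\pi\mathrm{i}k$, and $\overline X(t)$ has the double eigenvalue
$(-1)^k$.  But $\overline X(0)$ and $\overline X(-4)$ are not
diagonalizable, and their double eigenvalues are $1$ and $-1$
respectively.  This is a contradiction.
\end{example}

The canonical form of this $X$ is $I\cdot X\cdot I$.  By the uniqueness
in Theorem \ref{thm:I}, there is no factorization $X=Z\exp(H)W$ with
$Z\in\RC$, $W\in\LW$, $H$ entire and $\exp(H)\in\UU$.  If one allows all
nonnegative tuples in $Z$ and $W$, then uniqueness fails instead, since
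$e_1(1)$ is both a whirl and a curl.  So ``doubly entire'', as in
\cite[Theorem 8.3]{LP1}, is the correct condition on the middle factor.

\section{Two questions}

\noindent{\sc From Section \ref{sec:canon}.}
The proof of Lemma \ref{lem:exchange} uses $\ep_{i+1}>0$ to find the
sign of $b_i$.

\begin{question}
Is there a version of Lemma \ref{lem:exchange} for tuples with zero
coordinates which gives equally short proofs of the uniqueness theorems
of \cite{LP2}?
\end{question}

\noindent{\sc From Section \ref{sec:doubly}.}

\begin{question}
Which doubly entire elements of $\UU$ have an entire logarithm?
\end{question}

\end{document}
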